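\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\DeclareMathOperator{\Mat}{Mat}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The square root law and stabilizers in finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the hyperbola $H=\{(x,y)\in R^2: xy=1\}$ over a finite ring $R$, and assume that every non-trivial additive character $\chi$ of $R^2$ satisfies
\[
\Bigl|\sum_{h\in H}\chi(h)\Bigr|\leq C\sqrt{|H|}.
\]
Iosevich, Murphy and Pakianathan proved that if the order of $R$ is odd and large in terms of $C$, then $R$ is a field. We give a short proof which needs neither the Jacobson radical nor the Artin--Wedderburn theorem, and in which no Kloosterman sum is evaluated. By orthogonality of characters, at most $2C^2$ units fix a given non-zero element from both sides. By a counting argument, a ring which is not a field then has at most $(2C^2)^4$ units, whether its order is odd or even.
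\end{abstract}

\maketitle

\section{Introduction}

A sum of $N$ complex numbers of modulus one, with no reason to point in a common direction, is expected to have size about $\sqrt N$. This principle is called the square root law. A basic case in which it is a theorem is Weil's estimate \cite{Weil} for Kloosterman sums,
\[
\Bigl|\sum_{u\in\F_q^*}\chi(u,u^{-1})\Bigr|\leq 2\sqrt q,
\]
which holds for all non-trivial additive characters $\chi$ of $\F_q^2$. The sum makes sense over any finite ring, and one may ask which other rings obey an estimate of this quality. The question is usually put in the language of Salem sets.

\begin{definition}
Let $\{R_i\}_{i=1}^\infty$ be finite rings with $|R_i|\to\infty$. A sequence of sets $S_i\subset R_i^2$ is \emph{purely Salem} if there is a constant $C$, independent of $i$, such that
\[
\Bigl|\sum_{x\in S_i}\chi(x)\Bigr|\leq C|S_i|^{1/2}
\]
for all non-trivial additive characters $\chi$ of $R_i^2$. In terms of the normalized Fourier transform, this reads $|\widehat{S_i}(\chi)|\leq C|R_i|^{-2}|S_i|^{1/2}$.
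\end{definition}

Our purpose is to give a simple proof of the following result of Iosevich, Murphy and Pakianathan \cite[Theorem 1.2]{IMP}.

\begin{theorem}\label{main}
Let $\{R_i\}_{i=1}^\infty$ be finite rings of odd order with $|R_i|\to\infty$. If the hyperbolas $H_i=\{(x,y)\in R_i^2:xy=1\}$ form a purely Salem sequence, then $R_i$ is a field for all sufficiently large $i$.
\end{theorem}

It is noted in \cite{IMP} that odd order may be replaced by a bound on the number of $\F_2$ factors in the semisimple quotient, and that some such restriction is necessary. We recover this extension as well.

Write $R^*$ for the group of units of $R$. As in \cite{IMP}, the \emph{Kloosterman--Salem number} of $R$ is
\[
C_R=\frac{1}{\sqrt{|R^*|}}\max_{\chi\neq1}\Bigl|\sum_{u\in R^*}\chi(u,u^{-1})\Bigr|,
\]
where $\chi$ runs over the non-trivial additive characters of $R^2$. Our argument gives the following explicit bounds.

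\begin{theorem}\label{quant}
Let $R$ be a finite ring which is not a field.
\begin{itemize}
\item The number of units satisfies $C_R^2\leq|R^*|\leq(2C_R^2)^4$.
\item If $|R|$ is odd, then $|R|\leq(2C_R^2)^8$.
\item If the semisimple quotient of $R$ has exactly $t$ factors isomorphic to $\F_2$, then $|R|\leq 2^t(2C_R^2)^8$.
\end{itemize}
In particular, for each $\alpha>0$, only finitely many odd order rings other than fields have $C_R\leq\alpha$, up to isomorphism.
\end{theorem}

\subsection{A group action viewpoint}

The proof in \cite{IMP} follows the structure theory of finite rings. A criterion for a difference set to meet the hyperbola yields a bound on the size of ideals, which rules out $\Mat_d(\F_q)$ for $d\geq3$. The case $d=2$ is settled by computing a matrix Kloosterman sum. A product formula then covers semisimple rings, and a pullback estimate combined with Nakayama's lemma covers rings with a radical. Kingsbury-Neuschotz has proved analogous theorems for paraboloids \cite{KN1} and for averages over hyperplanes \cite{KN2}, also by passing from matrix rings to semisimple rings to general rings. We know of no earlier proof of Theorem \ref{main} besides the original one.

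We replace all of these stages by two estimates for one object, the stabilizer
\[
G_a=\{u\in R^*: ua=au=a\}
\]
of a non-zero element $a\in R$. The square root law makes every $G_a$ small (Proposition \ref{small}), while in a ring which is not a field some $G_a$ is large (Proposition \ref{large}).

The first estimate builds on ideas from \cite{IMP}. Inequality \eqref{first} below is their ideal bound \cite[Theorem 2.3]{IMP} for the annihilators of $a$, with a shorter proof. They also bound $C_R$ from below by Plancherel's theorem, and they pull characters back from a quotient ring \cite[Proposition 2.10 and Lemma 2.15]{IMP}. The new point is to pull back from a \emph{left} module in the variable $x$ and from a \emph{right} module in the variable $y$. This requires no two-sided ideal, so matrix rings, products and radicals are all treated at once.

\section{Proof of Theorem \ref{main}}

\subsection{Basic setup}

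Rings are associative with $1\neq0$ and need not be commutative. Throughout, $R$ is a finite ring and $n=|R^*|$.

We use two immediate consequences of finiteness. First, if $y\mapsto uy$ is injective, then $u$ is a unit: the map is onto, so $uv=1$ for some $v$, and $u(vu-1)=0$ gives $vu=1$. In particular the hyperbola is $\{(u,u^{-1}):u\in R^*\}$, and the hypothesis of Theorem \ref{main} says that $C_{R_i}$ is bounded. Second, every $x\in R$ has an idempotent power $x^k$ with $k\geq1$: the powers of $x$ are eventually periodic, and any large multiple $k$ of the period will do.

The only theorem on rings quoted in this section is Wedderburn's little theorem, that a finite division ring is a field \cite[\S13]{Lam}.

\subsection{Bound on the size of stabilizers}

\begin{proposition}\label{small}
For every non-zero $a\in R$ we have $|G_a|\leq2C_R^2$.
\end{proposition}

\begin{proof}
For characters $\chi$ of the additive group $Ra$ and $\psi$ of the additive group $aR$, put
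\[
K(\chi,\psi)=\sum_{u\in R^*}\chi(ua)\,\psi(au^{-1}).
\]
There are $N=|Ra||aR|$ such sums, and $K(1,1)=n$. All the others have modulus at most $C_R\sqrt n$, since $(x,y)\mapsto\chi(xa)\psi(ay)$ is then a non-trivial character of $R^2$.

As $ua$ is never zero, orthogonality gives $\sum_\chi K(\chi,1)=0$. In the same way $\sum_\psi K(1,\psi)=0$. Isolating the term $K(1,1)$ in each identity, we get
\begin{equation}\label{first}
n\leq|Ra|\,C_R\sqrt n\qquad\text{and}\qquad n\leq|aR|\,C_R\sqrt n.
\end{equation}
Multiplying these inequalities shows that $n\leq C_R^2N$.

By orthogonality again, $N^{-1}\sum_{\chi,\psi}|K(\chi,\psi)|^2$ counts the pairs of units $(u,v)$ with $ua=va$ and $au^{-1}=av^{-1}$. If we write $v=ug$, these equations become $ga=a$ and $ag=a$, so there are $n|G_a|$ such pairs. Hence
\[
n|G_a|=\frac1N\sum_{\chi,\psi}|K(\chi,\psi)|^2\leq\frac{n^2}{N}+C_R^2n\leq2C_R^2n.\qedhere
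\]
\end{proof}

\subsection{Finite rings which are not fields}

We now look for a large stabilizer. The count of a kernel and an image in the next proof is the device used by Ganesan \cite{Ganesan} to bound the order of a ring by the number of its zero divisors.

\begin{proposition}\label{large}
If $R$ is not a field, then $n\leq|G_a|^4$ for some non-zero $a\in R$.
\end{proposition}

\begin{proof}
Suppose first that $a^2=0$ for some $a\neq0$, and let
\[
Z=\{z\in Ra\cup aR: az=za=0\}.
\]
Every $z\in Z$ has square zero, because $z^2=r(az)$ if $z=ra$, and $z^2=(za)r$ if $z=ar$. So $1+z$ is a unit, and it lies in $G_a$. Thus $|Z|\leq|G_a|$.

The additive map $z\mapsto az$ on $Ra$ has both its kernel and its image inside $Z$, so $|Ra|\leq|Z|^2$. The subgroup $S=\{u\in R^*:ua=a\}$ satisfies $aS\subset Z$, since $a(au)=0$ and $(au)a=a^2=0$ for $u\in S$. Now apply the orbit-stabilizer formula to $a$, first with $R^*$ acting on the left and then with $S$ acting on the right:
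\[
n=|R^*a|\,|S|=|R^*a|\,|aS|\,|G_a|\leq|Z|^2\,|Z|\,|G_a|\leq|G_a|^4.
\]

Suppose instead that only $0$ has square zero, so that only $0$ is nilpotent. By Wedderburn's little theorem $R$ has a non-zero non-unit, and an idempotent power $e$ of this element is neither $0$ nor $1$. For each $r\in R$ the elements $er(1-e)$ and $(1-e)re$ have square zero, so $er=ere=re$. Therefore $R$ is a product of rings $R_1\times R_2$ with $e=(1,0)$. Here $G_e=\{1\}\times R_2^*$ and $G_{1-e}=R_1^*\times\{1\}$, so $n=|G_e||G_{1-e}|$, and one of $e$ and $1-e$ serves as $a$.
\end{proof}

\subsection{The odd order case}

It remains to bound $|R|$ in terms of $n$. The following lemma is well known from the theory of clean rings (compare \cite{CY,Nicholson}). We include its proof.

\begin{lemma}\label{odd}
If $|R|$ is odd, then every element of $R$ is a sum of two units. In particular $|R|\leq n^2$.
\end{lemma}

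\begin{proof}
Every element has the form $2x$. Let $e=x^k$ be idempotent. It is enough to show that both elements $x\pm(1-e)$ are units. Suppose that $xy\pm(1-e)y=0$. Multiplying on the left by $x^{k-1}e$ gives $ey=0$. The equation now reads $xy=\mp y$, so $y=(\mp1)^kx^ky=(\mp1)^key=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R$ is not a field, Propositions \ref{small} and \ref{large} give
\begin{equation}\label{units}
n\leq(2C_R^2)^4.
\end{equation}
If in addition $|R|$ is odd, then $|R|\leq(2C_R^2)^8$ by Lemma \ref{odd}. Since $C_{R_i}$ is bounded and $|R_i|\to\infty$, the ring $R_i$ is a field for all large $i$.
\end{proof}

\section{Quantitative Results}

The last assertion of Theorem \ref{quant} is stated in terms of the semisimple quotient, so here we do use its description \cite[\S\S3, 4, 13]{Lam}. If $J$ is the Jacobson radical of the finite ring $R$, then
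\[
R/J\cong\Mat_{d_1}(\F_{q_1})\times\dots\times\Mat_{d_m}(\F_{q_m}),
\]
and an element of $R$ is a unit exactly when its image in $R/J$ is. The number $t$ counts the indices $j$ with $(d_j,q_j)=(1,2)$.

\begin{proof}[Proof of Theorem \ref{quant}]
The triangle inequality gives $C_R^2\leq n$, and the rest of the first two assertions was proved above. By \eqref{units}, the third will follow from $|R|\leq2^tn^2$. We have
\[
|R|=|J|\prod_jq_j^{d_j^2},\qquad n=|J|\prod_j|GL_{d_j}(\F_{q_j})|.
\]
If $(d,q)\neq(1,2)$, then each of the $d$ factors in $|GL_d(\F_q)|=\prod_{i=0}^{d-1}(q^d-q^i)$ is at least $q^{d-1}(q-1)\geq q^{d/2}$, and so $q^{d^2}\leq|GL_d(\F_q)|^2$. Each of the remaining $t$ indices contributes a factor $2$ to $|R|$. Hence $|R|\leq2^tn^2$.
\end{proof}

Thus Theorem \ref{main} holds for any sequence of rings along which $t$ is bounded. With no restriction on $t$, the first assertion of Theorem \ref{quant} shows that the hyperbolas over a sequence of non-fields are purely Salem if and only if the unit groups have bounded order. This accounts for the Boolean rings $\F_2^k$ and the Boolean twists $R\times\F_2^k$ found in \cite{IMP}.

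\begin{example}[Two by two matrices]
Let $R=\Mat_2(\F_q)$, the case which needs a separate computation in \cite{IMP}. The stabilizer of $a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ consists of the $q$ matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, so Proposition \ref{small} gives $C_R\geq\sqrt{q/2}$ at once. The computation in \cite{IMP} gives the better bound $C_R\geq q-1+1/q$ for this ring, but Theorem \ref{main} only requires that $C_R\to\infty$.
\end{example}

\begin{remark}
The full square root law is not needed in Theorem \ref{main}. Suppose only that the non-trivial character sums over $H_i$ are at most $C|H_i|^{1/2+\epsilon}$ in modulus, for one fixed $\epsilon<1/8$. If $R_i$ is not a field, then \eqref{units} gives $|R_i^*|^{1-8\epsilon}\leq16C^8$, and Lemma \ref{odd} bounds $|R_i|$ as before.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CY}
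V.~P. Camillo and H.-P. Yu.
\newblock Exchange rings, units and idempotents.
\newblock {\em Comm. Algebra}, 22(12):4737--4749, 1994.

\bibitem{Ganesan}
N.~Ganesan.
\newblock Properties of rings with a finite number of zero divisors.
\newblock {\em Math. Ann.}, 157:215--218, 1964.

\bibitem{IMP}
A.~Iosevich, B.~Murphy, and J.~Pakianathan.
\newblock The square root law and structure of finite rings.
\newblock arXiv:1405.7657, 2014.

\bibitem{KN1}
N.~Kingsbury-Neuschotz.
\newblock The square-root law does not hold in the presence of zero divisors.
\newblock arXiv:2405.13248, 2024.

\bibitem{KN2}
N.~Kingsbury-Neuschotz.
\newblock Square-root cancellation, averages over hyperplanes, and the structure of finite rings.
\newblock arXiv:2504.00363, 2025.

\bibitem{Lam}
T.~Y. Lam.
\newblock {\em A First Course in Noncommutative Rings}, volume 131 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, second edition, 2001.

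\bibitem{Nicholson}
W.~K. Nicholson.
\newblock Strongly clean rings and Fitting's lemma.
\newblock {\em Comm. Algebra}, 27:3583--3592, 1999.

\bibitem{Weil}
A.~Weil.
\newblock On some exponential sums.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 34:204--207, 1948.

\end{thebibliography}

\end{document}
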